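\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}

\begin{document}

\title[Quantization of chord diagrams]{A Short Proof of the Quantization of Chord Diagrams on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a compact oriented surface with nonempty boundary. Andersen, Mattes and Reshetikhin constructed a universal Vassiliev invariant of links in $\Sigma\times[0,1]$. From it they obtained a deformation quantization of the algebra of chord diagrams on $\Sigma$, and of the moduli spaces of flat $GL_N$- and $SL_N$-connections.

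We derive these results from one estimate for the holonomy of the Knizhnik--Zamolodchikov connection. Neither Kontsevich's theorem nor the theory of associators is assumed, and the passage to moduli space works in the same way for every group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Link invariants of finite type are governed by chord diagrams. Kontsevich's theorem \cite{Ko,BN95} provides an invariant with values in series of chord diagrams whose lowest term, on a singular link, is the diagram of that link.

Andersen, Mattes and Reshetikhin introduced chord diagrams on an oriented surface $\Sigma$ in \cite{AMR96}. These form a Poisson algebra $ch(\Sigma)$, which extends Goldman's algebra of loops \cite{Go} and maps to functions on the moduli space $\M^G$ of flat $G$-connections. In \cite{AMR98} they proved three statements for compact $\Sigma$ with nonempty boundary: links in $\Sigma\times[0,1]$ have a universal Vassiliev invariant; this invariant turns the stacking of links into a star product on $ch(\Sigma)$; and the star product descends to $\M^G$ for $G=GL_N$ and $SL_N$. We reprove them as Theorems \ref{main}, \ref{star} and \ref{moduli}.

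The original proof cuts $\Sigma$ into squares and hexagons. Lieberum \cite{Li} uses a disc with bands, and Habiro and Massuyeau \cite{HM} use a cube with handles. All three start from the invariant of parenthesized tangles \cite{BN97,LM}. They therefore depend on the existence of a Drinfeld associator \cite{Dr}, with its pentagon and hexagon equations, and on the generators and relations for parenthesized tangles. The descent in \cite{AMR98} also needs Procesi's description of the relations between traces.

We use none of this. We let the endpoints of a braid be arbitrary real rational functions of a small parameter, and keep the constant term of the Knizhnik--Zamolodchikov (KZ) holonomy. Configurations of this kind can be substituted into one another, and Lemma \ref{cluster} says that the holonomy respects substitution. That lemma gives the invariant of tangles, the gluing to $\Sigma$, and a formula for the star product from which descent can be read off. There are no parentheses to keep track of and no improper integrals at the critical points of a link. For the existence of the invariant we quote only Reidemeister's theorem, for diagrams on a surface and for tangles.

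The ingredients have a history. The constant term is the regularization of Drinfeld \cite{Dr} and Deligne \cite{De}; Drinfeld's KZ associator is one value of our holonomy, though it plays no special role. Shrinking groups of endpoints is the idea behind the construction of Le and Murakami \cite{LM} (see also \cite{CDM}). Identifying all real configurations by parallel transport is used in \cite{BK}, and the correction of the cups goes back to Kontsevich. Cutting $\Sigma$ so that top and bottom are consistently defined is suggested in \cite{AMR98}. What we add is the arrangement that reduces all the compatibilities to one lemma.

Star products on $\M^G$ for general groups are known by other methods \cite{RS,LS,KKMP,Pu}. The closest to ours is that of Li-Bland and \v Severa \cite{LS}, and the braid in Lemma \ref{product} is an iterate of their fusion braid. Like \cite{AMR98}, we work over $\mathbb C$ and do not treat closed surfaces.

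\section{Links in $\Sigma\times[0,1]$}

Throughout, $\Sigma$ is compact, connected and oriented, with nonempty boundary. Links and tangles are oriented and framed, and are drawn with the blackboard framing.

\subsection{Product and filtration}

Let $L(\Sigma)$ be the complex vector space with basis the isotopy classes of links in $\Sigma\times[0,1]$. The product $L.L'$ is obtained by drawing $L$ over $L'$. A \emph{singular link} with $k$ double points stands for the $k$-fold difference in which each double point is replaced by a positive crossing minus a negative one.

Let $\tau$ denote the addition of a positive kink at a marked point. Let $L_k\subset L(\Sigma)$ be spanned by the $k$-fold differences in which each difference is either a double point or $\tau-1$. Since $L'.L$ arises from $L.L'$ by crossing changes,
\begin{equation}\label{filt}
L_j.L_k\subset L_{j+k},\qquad [L_j,L_k]\subset L_{j+k+1}.
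\end{equation}

\begin{remark}
Only double points are mentioned in \cite{AMR98}. For framed links one has to allow $\tau-1$ as well, as in \cite{HM}: the unknots with framings $0$ and $1$ have the same chord diagram but are not related by crossing changes. The statement of Theorem \ref{main} does not involve this convention.
\end{remark}

\subsection{Tangles and their closures}

A tangle $T:v\to w$ has a bottom word $v$ and a top word $w$, in the letters $+$ (up) and $-$ (down). We write $ST$ for $S$ on top of $T$, and $\otimes$ for juxtaposition. If $\beta$ is a braid on $n$ strands, the cable $\beta^{w_1,\dots,w_n}$ replaces the $i$-th strand by parallel strands directed according to the word $w_i$, which may be empty. We use the following form of Reidemeister's theorem \cite{FY,Tu}; see also \cite[Chapter 3]{Oh}.

\begin{theorem}[Freyd--Yetter, Turaev]\label{moves}
Tangles form the strict monoidal category generated by crossings, caps $\cap$ and cups $\cup$, with all orientations, subject to the following relations.
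\begin{enumerate}
\item[(T1)] The second and third Reidemeister moves on braids.
\item[(T2)] A cap or a cup slides over or under a strand.
\item[(T3)] The zigzags $(\cap\otimes1)(1\otimes\cup)$ and $(1\otimes\cap)(\cup\otimes1)$ equal $1$.
\item[(T4)] Adjacent kinks of opposite signs cancel. A kink is a zigzag in which $\cap$ is replaced by $\cap X$, for a crossing $X$.
\end{enumerate}
\end{theorem}

Mark $n$ disjoint closed intervals on the top of a square and $n$ on the bottom. For a permutation $\sigma$, glue the $j$-th bottom interval to the $\sigma(j)$-th top interval by a translation. Every $\Sigma$ arises in this way. Indeed, if $\sigma$ is a product of $g$ disjoint transpositions of neighbours, then $H_1$ has rank $n$ and the intersection form has rank $2g$. The surface thus has genus $g$ and $n-2g+1$ boundary circles. We fix such a presentation of $\Sigma$.

Given words $w_1,\dots,w_n$, put $w=w_1\cdots w_n$ and $w^\sigma=w_{\sigma(1)}\cdots w_{\sigma(n)}$. A tangle $T:w^\sigma\to w$ closes up to a link $\widehat T$, which passes through the $i$-th top interval according to $w_i$.

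\begin{lemma}\label{closure}
Every link is a closure. If two tangles have the same closure, they are related by a sequence of moves
\[
(S_1\otimes\dots\otimes S_n)\,T\ \longleftrightarrow\ T\,(S_{\sigma(1)}\otimes\dots\otimes S_{\sigma(n)}),
\]
where $S_i:v_i\to w_i$ and $T:w^\sigma\to v$ are tangles.
\end{lemma}

\begin{pf}
Cut a generic link diagram along the $n$ intervals. Two diagrams of the same link differ by isotopies and by framed Reidemeister moves, and the latter can be made in small discs that miss the intervals. During a generic isotopy the tangle changes only when a crossing passes through an interval or a strand becomes tangent to one. Both events are moves of the stated kind.
\end{pf}

\section{Chord diagrams and the universal invariant}

\subsection{Chord diagrams and chord tangles}

A \emph{chord diagram on $\Sigma$} is a homotopy class of maps to $\Sigma$ from a closed oriented $1$-manifold with chords, the maps being constant on each chord. Their span modulo the 4T relations \cite{BN95} is $ch(\Sigma)$. It is graded by the number of chords, and $\overline{ch}(\Sigma)$ is its completion. It is a Poisson algebra \cite{AMR96}, with product given by union and with bracket
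\[
\{D,D'\}=\sum_{p\in D\cap D'}\sgn(p)\,D\cup_pD'.
\]
Here $\sgn(p)$ is the intersection sign, and $D\cup_pD'$ has a new chord at $p$. A singular link $K$ has a chord diagram $D(K)$, with one chord for each double point, and every chord diagram arises in this way.

A \emph{chord tangle} $v\to w$ is an abstract compact oriented $1$-manifold with chords, whose boundary is given by $v$ and $w$. Let $\A(v,w)$ be their span modulo 4T, completed by degree. A chord tangle maps to the square, with prescribed endpoints, uniquely up to homotopy. Gluing therefore defines a map $\cl:\A(w^\sigma,w)\to\overline{ch}(\Sigma)$. A homotopy through the intervals gives
\begin{equation}\label{cyc}
\cl\big((D_1\otimes\dots\otimes D_n)E\big)=\cl\big(E(D_{\sigma(1)}\otimes\dots\otimes D_{\sigma(n)})\big)
\end{equation}
for $D_i\in\A(v_i,w_i)$ and $E\in\A(w^\sigma,v)$.

Let $A_n$ be the completed algebra with generators $t_{ij}=t_{ji}$ of degree one, where $1\le i\ne j\le n$. Its relations are $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Given words $w_1,\dots,w_n$, let $t_{ij}^{w_1,\dots,w_n}$ be the sum of all ways of adding to the identity one chord from a strand of $w_i$ to a strand of $w_j$. A term has a minus sign if its two strands have opposite directions.

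\begin{lemma}\label{nat}
This rule extends to a homomorphism $b\mapsto b^{w_1,\dots,w_n}$ from $A_n$ to $\A(w,w)$. For $D_i\in\A(v_i,w_i)$,
\[
b^{w_1,\dots,w_n}(D_1\otimes\dots\otimes D_n)=(D_1\otimes\dots\otimes D_n)\,b^{v_1,\dots,v_n}.
\]
\end{lemma}

\begin{pf}
It suffices to move a chord past one chord tangle $D_i$, with one end of the chord fixed on a strand outside $D_i$. Cut the $1$-manifold of $D_i$ at the ends of its chords. For each resulting arc, attach the free end at the head of the arc, and subtract the diagram in which it is attached at the tail. Each difference is zero. In the sum of these differences, the four terms next to a chord of $D_i$ form a 4T relation. The remaining terms lie at the boundary and give the identity for $b=t_{ij}$. The relations of $A_n$ are special cases of that identity.
\end{pf}

We extend the notation to $S_n\ltimes A_n$, sending a permutation to the chordless tangle that permutes the words $w_i$.

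\subsection{Regularized holonomy}

Put $\omega_{ij}=d\log(z_i-z_j)$. The KZ form on the space of $n$ distinct points of $\mathbb C$ is
\[
\omega=\frac1{2\pi\sqrt{-1}}\sum_{i<j}t_{ij}\,\omega_{ij}.
\]
It is closed. Also $\omega\wedge\omega=0$, by the relations of $A_n$ and the identity $\omega_{ij}\wedge\omega_{jk}+\omega_{jk}\wedge\omega_{ki}+\omega_{ki}\wedge\omega_{ij}=0$. So the holonomy of $dH=\omega H$ along a path depends only on the homotopy class of the path. Its part of degree $d$ is a $d$-fold iterated integral.

\begin{definition}
A \emph{position} of length $n$ is a tuple $x=(x_1,\dots,x_n)$ of real rational functions of $\eps$ such that $x_1<\dots<x_n$ for all small $\eps>0$. A position \emph{for a word} has one entry for each letter.
\end{definition}

The increasing real $n$-tuples form a convex set. A braid $\beta$ and two positions $x,y$ therefore determine, for small $\eps$, a homotopy class of motions of $n$ points from $x(\eps)$ to $y(\eps)$. Our convention is that a counterclockwise half-turn of two upward strands is a positive crossing. Number the points at the start, and let $H(\eps)\in A_n$ be the holonomy.

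Let $\mathcal R$ be the algebra of germs at $0^+$ of continuous functions of the form $p(\log\eps)+O(\eps^\delta)$, with $p$ a polynomial and $\delta>0$. The \emph{constant term} $p(0)$ defines an algebra homomorphism $\mathcal R\to\mathbb C$.

\begin{lemma}\label{reg}
The coefficients of $H(\eps)$ lie in $\mathcal R$.
\end{lemma}

\begin{pf}
By flatness $\dot H=\omega(\dot y)H-H\omega(\dot x)$, where the dot is $d/d\eps$ and the entries of $y$ are numbered along the strands. For a nonzero rational function $r$ we have $\eps\dot r/r=\text{const}+O(\eps)$. So if the claim holds for $H$ in degree $d-1$, it holds for $\eps\dot H$ in degree $d$. Since $\mathcal R$ is stable under $f\mapsto\int f\,d\eps/\eps$, the lemma follows by induction.
\end{pf}

Let $H_{yx}(\beta)\in S_n\ltimes A_n$ be the permutation of $\beta$ times the constant term of $H(\eps)$. Then
\begin{equation}\label{mult}
H_{zx}(\beta'\beta)=H_{zy}(\beta')H_{yx}(\beta),\qquad H_{xx}(1)=1.
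\end{equation}
If the strands are directed, so that $\beta$ is a tangle $v\to w$, substituting the letters of $v$ turns $H_{yx}(\beta)$ into an element $Z_{yx}(\beta)\in\A(v,w)$.

Let $c$ be a position of length $n$. Positions $u^1,\dots,u^n$, possibly empty, are \emph{small for $c$} if each of their entries is $o(c_j-c_k)$ for all $j\ne k$. This can always be achieved by multiplying them by a power of $\eps$. The functions $c_i+u^i_a$ then form a position
\[
c[u]=c[u^1,\dots,u^n].
\]
We think of it as $n$ clusters with centres $c_i$.

\begin{lemma}[Clusters]\label{cluster}
Let $\beta$ be a braid on $n$ strands, let $\beta_i:v_i\to w_i$ be braids, and put $\gamma=\beta^{w_1,\dots,w_n}(\beta_1\otimes\dots\otimes\beta_n)$. Let $u^i$ and $\tilde u^i$ be positions for $v_i$ and $w_i$ that are small for $c$ and $\tilde c$ respectively. Then
\[
Z_{\tilde c[\tilde u],\,c[u]}(\gamma)=H_{\tilde cc}(\beta)^{w_1,\dots,w_n}\ \bigotimes_i Z_{\tilde u^iu^i}(\beta_i),
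\]
where the clusters of $\tilde c[\tilde u]$ are listed in the order produced by $\beta$.
\end{lemma}

\begin{pf}
Move the centres in three stages: linearly from $c$ to $(1,\dots,n)$, then along a fixed smooth path representing $\beta$, then linearly to $\tilde c$. At the same time move each $u^i$ linearly to $(\eps,2\eps,\dots)$, then along $\eps$ times a fixed smooth path representing $\beta_i$, then linearly to $\tilde u^i$. For small $\eps$ the points $z_a=c_i+u^i_a$ trace out $\gamma$.

The logarithm of the difference of two points, or of two centres, has total variation $O(|\log\eps|)$. Indeed, its variation on the middle stage is bounded, and on a linear stage it is monotone with end values $O(|\log\eps|)$.

For two points of the $i$-th cluster we have $z_a-z_{a'}=u^i_a-u^i_{a'}$. For points of different clusters $i$ and $j$, put
\[
r=\frac{z_a-z_{a'}}{c_i-c_j}.
\]
Then $\log r$ has total variation $O(\eps)$. This is clear on the middle stage. On a linear stage $r$ is a quotient of two nonvanishing real affine functions of time, so it is monotone, and it equals $1+O(\eps)$ at both ends.

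Hence, if we replace $d\log(z_a-z_{a'})$ by $d\log(c_i-c_j)$ for all such pairs, a $d$-fold iterated integral changes by $O(\eps|\log\eps|^{d-1})$. Its constant term does not change. After the replacement, the form is the KZ form of the centres, with $v_1,\dots,v_n$ substituted, plus the KZ forms of the separate clusters. By Lemma \ref{nat} the values of different summands commute with each other and the first summand passes through the permutations of the $\beta_i$. So the holonomy is the product of the separate holonomies. Now take constant terms.
\end{pf}

\subsection{An invariant of tangles}

To avoid choosing positions, we use all of them at once.

\begin{definition}
The category $\Cat$ has words as objects. A morphism $F:v\to w$ is a family of elements $F_{yx}\in\A(v,w)$, indexed by the positions $x$ for $v$ and $y$ for $w$, such that
\[
F_{\tilde y\tilde x}=Z_{\tilde yy}(1)\,F_{yx}\,Z_{x\tilde x}(1).
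\]
Composition is given by $(F'F)_{zx}=F'_{zy}F_{yx}$, for any $y$.
\end{definition}

By \eqref{mult}, one member of a family can be prescribed freely and determines the others. Also by \eqref{mult}, each braid gives a morphism $Z(\beta)$, compatibly with composition.

For morphisms $F_i:v_i\to w_i$, define $F_1\boxtimes\dots\boxtimes F_n$ by
\begin{equation}\label{box}
(F_1\boxtimes\dots\boxtimes F_n)_{c[\tilde u],\,c[u]}=\bigotimes_i\,(F_i)_{\tilde u^iu^i}.
\end{equation}
This family does not depend on the choice of $c,u,\tilde u$. To see this, pass to another choice using Lemma \ref{cluster} for trivial braids. The motions inside the clusters change the members of the $F_i$ as required. The motion of the centres contributes $b^{w_1,\dots,w_n}$ on the left and $(b^{-1})^{v_1,\dots,v_n}$ on the right, for some $b\in A_n$, and these cancel by Lemma \ref{nat}.

The operation $\boxtimes$ respects composition, by \eqref{box}. Substituting clusters into clusters is associative, so brackets in an iterated $\boxtimes$ can be dropped. The empty word is a unit, as one sees by putting the centre of the other factor at $0$. Thus $\Cat$ is a strict monoidal category, and by Lemma \ref{cluster} the functor $Z$ is monoidal on braids.

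Let $\theta$ denote a strand carrying one isolated chord.

\begin{proposition}\label{tangles}
$Z$ extends to a strict monoidal functor from tangles to $\Cat$, and a kink of sign $\pm$ has the value $e^{\pm\theta/2}$. If $T$ is a singular tangle with $k$ double points, each member of $Z(T)$ is the chord tangle of $T$ plus terms of degree greater than $k$.
\end{proposition}

\begin{pf}
We assign values to the caps and cups, and check the relations of Theorem \ref{moves}. Relation (T1) holds by \eqref{mult}. For a braid $\beta$ with two strands and one crossing, Lemmas \ref{cluster} and \ref{nat} give
\[
Z(\beta^{w_1,w_2})(F_1\boxtimes F_2)=(F_2\boxtimes F_1)Z(\beta^{v_1,v_2})
\]
for all $F_i:v_i\to w_i$. So (T2) holds whatever values are assigned.

Let $a$ be a letter and $\bar a$ its opposite. Let $e:a\bar a\to\emptyset$ and $i_0:\emptyset\to\bar aa$ be the families whose members at the position $(0,1)$ are the chordless cap and cup. The morphism $\zeta=(e\boxtimes1)(1\boxtimes i_0)$ equals $1$ in degree zero, so it is invertible. Assign $e$ to the cap and $i=(1\boxtimes\zeta^{-1})\,i_0$ to the cup. Then $(e\boxtimes1)(1\boxtimes i)=1$. The other zigzag $\zeta'=(1\boxtimes e)(i\boxtimes1)$ is invertible too, and
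\[
\zeta'\zeta'=(1\boxtimes e)\big(1\boxtimes(e\boxtimes1)(1\boxtimes i)\boxtimes1\big)(i\boxtimes1)=\zeta'.
\]
So $\zeta'=1$. Doing this for both letters $a$ proves (T3).

A half-turn of two points has holonomy $e^{\pm t_{12}/2}$. At the position $(0,1)$, a crossing $X$ of sign $\pm$ therefore has the value
\begin{equation}\label{cross}
(\text{transposition})\cdot e^{\pm\kappa/2},
\end{equation}
where $\kappa$ is the chord joining the two strands. Under a cap, $\kappa$ becomes $\theta$ on either leg, and $\theta$ commutes with $\kappa$ by Lemma \ref{nat}. Hence
\[
Z(\cap)Z(X)=Z(\cap)(e^{\pm\theta/2}\boxtimes1)=Z(\cap)(1\boxtimes e^{\pm\theta/2}).
\]
By (T3), a kink has the value $e^{\pm\theta/2}$. This proves (T4).

Finally, every $Z_{yx}(1)$ equals $1$ in degree zero. So the lowest term of a family is the same for all its members, and on lowest terms the operations of $\Cat$ are those of $\A$. The lowest term of a generator is its underlying $1$-manifold. By \eqref{cross}, the lowest term of a double point is one chord. This proves the last assertion.
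\end{pf}

\subsection{The universal Vassiliev invariant}

\begin{theorem}\label{main}
There is a linear map $V:L(\Sigma)\to\overline{ch}(\Sigma)$ such that
\[
V(K)=D(K)+\text{terms of degree greater than }k
\]
for every singular link $K$ with $k\ge0$ double points.
\end{theorem}

\begin{pf}
Fix $c=(1,\dots,n)$. For a tangle $T:w^\sigma\to w$, choose positions $u^i$ for the words $w_i$ that are small for $c$. Put $u^\sigma=(u^{\sigma(1)},\dots,u^{\sigma(n)})$ and
\begin{equation}\label{V}
V(\widehat T)=\cl\, Z(T)_{c[u],\,c[u^\sigma]}.
\end{equation}
By Lemma \ref{cluster}, replacing $u$ by $\tilde u$ inserts the factors $Z_{\tilde u^iu^i}(1)$ at the top and their inverses, in the order $\sigma$, at the bottom. These cancel by \eqref{cyc}.

Now consider a move of Lemma \ref{closure}. Choose small positions for all the $v_i$ and $w_i$, and let $D_i$ and $E$ be the corresponding members of $Z(S_i)$ and $Z(T)$. By \eqref{box}, the values of \eqref{V} before and after the move are the two sides of \eqref{cyc}. So $V$ is well defined. Its lowest term on a singular link is given by Proposition \ref{tangles}.
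\end{pf}

\begin{corollary}\label{iso}
The rule $\lambda(D(K))=K$ defines an isomorphism of graded spaces $\lambda:ch(\Sigma)\to\bigoplus_kL_k/L_{k+1}$. The map $V$ induces an isomorphism of filtered spaces $\varprojlim L(\Sigma)/L_k\to\overline{ch}(\Sigma)$.
\end{corollary}

\begin{pf}
Singular links with the same chord diagram differ by isotopies, crossing changes and kinks. The 4T relation holds for singular links, as one sees by moving a strand once around a double point \cite{BN95}. So $\lambda$ is well defined. It is onto, because
\[
\tau-1=\tfrac12(\tau-\tau^{-1})+\tfrac12\tau^{-1}(\tau-1)^2
\]
and $\tau-\tau^{-1}$ is a kink with a double point. By Proposition \ref{tangles}, $V$ maps $L_k$ into degrees at least $k$. By Theorem \ref{main}, its associated graded map is a left inverse of $\lambda$. Both assertions follow.
\end{pf}

\begin{remark}
Modulo diagrams with an isolated chord, kinks have the value $1$. Then $V$ becomes a universal invariant of unframed links, which is the version treated in \cite{Li}.
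\end{remark}

\section{Quantization}

A \emph{star product} on a Poisson algebra $P$ is an associative $\mathbb C[[h]]$-bilinear product $*$ on $P[[h]]$ such that $x*y\equiv xy$ modulo $h$ and $x*y-y*x\equiv h\{x,y\}$ modulo $h^2$, for $x,y\in P$.

\subsection{The star product on chord diagrams}

This step is formal, and we follow \cite{AMR98}. By Corollary \ref{iso}, $V$ carries the product of links to an associative product $\circ$ on $\overline{ch}(\Sigma)$. For diagrams $D$ and $D'$ of degrees $j$ and $k$, put
\begin{equation}\label{stardef}
D*D'=\sum_{m\ge0}h^m\,(D\circ D')^{(j+k+m)},
\end{equation}
where the superscript selects the part of that degree.

\begin{theorem}\label{star}
Formula \eqref{stardef} defines a star product on $ch(\Sigma)$.
\end{theorem}

\begin{pf}
The product is associative, since $h$ only records the increase in degree. Choose singular links $K,K'$ with diagrams $D,D'$. By \eqref{filt} and Theorem \ref{main}, $D\circ D'$ agrees with $V(K.K')$ up to degree $j+k$, so its lowest term is $DD'$. For the same reason $D\circ D'-D'\circ D$ agrees with $V(K.K'-K'.K)$ up to degree $j+k+1$. Changing the crossings between $K$ and $K'$ one at a time gives
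\[
K.K'-K'.K=\sum_p\sgn(p)\,K_p,\qquad D(K_p)=D\cup_pD'.
\]
So the part of degree $j+k+1$ is $\{D,D'\}$.
\end{pf}

One more application of Lemma \ref{cluster} makes the product explicit.

\begin{lemma}\label{product}
There is an invertible element $b\in S_{2n}\ltimes A_{2n}$ such that, for all $E\in\A(w^\sigma,w)$ and $E'\in\A(w'^\sigma,w')$,
\[
\cl E\circ\cl E'=\cl\Big(b^{w,w'}\,(E\otimes E')\,\big(b^{w^\sigma,w'^\sigma}\big)^{-1}\Big).
\]
Here each superscript is a list of $2n$ words, and on the right the $i$-th top interval carries $w_iw_i'$.
\end{lemma}

\begin{pf}
Let $\beta$ be the braid that shuffles $1,\dots,n,1',\dots,n'$ into the order $1,1',\dots,n,n'$, with unprimed strands passing over primed ones. For tangles $T$ and $T'$, the product $\widehat T.\widehat{T'}$ is the closure of
\[
\beta^{w,w'}\,(T\otimes T')\,\big(\beta^{w^\sigma,w'^\sigma}\big)^{-1}.
\]
With $c=(1,\dots,n)$ as before, put
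\[
x=(0,\eps^{-1})[c,c],\qquad y=c[(0,\eps),\dots,(0,\eps)],\qquad b=H_{yx}(\beta).
\]
Choose positions $u^i,u'^i$ for $w_i,w_i'$ with entries $O(\eps^2)$. Let $E$ and $E'$ be the members of $Z(T)$ and $Z(T')$ that appear in \eqref{V}.

Substituting these clusters into $x$ gives $(0,\eps^{-1})[c[u],c[u']]$ at the top, and the same with $u^\sigma,u'^\sigma$ at the bottom. At these positions $Z(T\otimes T')$ is $E\otimes E'$, by \eqref{box}. Substituting the clusters into $y$ gives positions of the kind allowed in \eqref{V}. Lemma \ref{cluster} evaluates the two cables of $\beta$, and the formula follows for these $E$ and $E'$.

Both sides are bilinear and continuous for the degree filtration. Every chord tangle comes from a singular tangle, so by Proposition \ref{tangles} the elements $E$ just considered span a dense subspace of $\A(w^\sigma,w)$, and likewise for $E'$.
\end{pf}

\begin{remark}
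The right side contains $E$ and $E'$ intact. So a subspace of $ch(\Sigma)$ defined by local skein relations is a two-sided ideal for $*$, as was found in \cite{AMR98}.
\end{remark}

\subsection{The star product on $\M^G$}

Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ has a nondegenerate invariant symmetric form, and let $t\in\mathfrak g\otimes\mathfrak g$ be the dual tensor. In $ch^G(\Sigma)$, each circle is coloured by a finite dimensional representation of $G$. Everything above applies with the colours carried along.

A flat connection is described, up to simultaneous conjugation, by its holonomies $g=(g_1,\dots,g_n)\in G^n$ across the $n$ intervals. Functions on $\M^G$ are the invariant functions on $G^n$. We recall the Poisson homomorphism $f$ of \cite{AMR96} from $ch^G(\Sigma)$ to these functions.

Let $E:w^\sigma\to w$ be a coloured chord tangle. Let $W_i$ be the tensor product of the colours of $w_i$, dualized on downward strands, and put $W=W_1\otimes\dots\otimes W_n$. Insert $t$ at each chord of $E$, contract along the strands, and reorder the factors of the source. This gives an endomorphism $M_E$ of $W$, and
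\begin{equation}\label{f}
f(\cl E)(g)=\tr_W(M_E\,g).
\end{equation}
For $GL_N$ and $SL_N$, the image of $f$ is the whole algebra of regular functions on $\M^G$ \cite{AMR96}.

\begin{theorem}\label{moduli}
There are bidifferential operators $B_m$ on $G^n$ such that
\[
f(D*D')=\sum_{m\ge0}h^m\,B_m\big(f(D),f(D')\big)
\]
for all $D,D'\in ch^G(\Sigma)$. Hence $*$ descends to a star product on the image of $f$. In particular, it quantizes the regular functions on $\M^G$ for $G=GL_N(\mathbb C)$ and $SL_N(\mathbb C)$.
\end{theorem}

\begin{pf}
Write $D=\cl E$ and $D'=\cl E'$. The element $t_{ij}^{w_1,\dots,w_n}$ acts as $t$ on $W_i\otimes W_j$. Consider the two outer factors in Lemma \ref{product}. Apart from the reordering of tensor factors, their parts of degrees $r$ and $s$ therefore act on $W\otimes W'$ by elements $p_r,q_s\in U(\mathfrak g)^{\otimes2n}$ that depend neither on the words nor on the colours. By \eqref{f}, the coefficient of $h^m$ in $f(D*D')(g)$ is
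\[
\sum_{r+s=m}\tr_{W\otimes W'}\big((M_E\otimes M_{E'})\,q_s\,(g,g')\,p_r\big)\Big|_{g'=g}.
\]
Without $q_s$ and $p_r$, this trace is the function $f(D)(g)\,f(D')(g')$ on $G^{2n}$. Inserting $q_s$ applies a right-invariant differential operator to it, and inserting $p_r$ applies a left-invariant one. This defines $B_m$.

It follows that $(\ker f)[[h]]$ is a two-sided ideal. Since $f$ is a Poisson homomorphism, Theorem \ref{star} shows that the quotient product is a star product.
\end{pf}

\begin{remark}
Colours play no part in the construction, so $*$ commutes with the restriction of colours along a homomorphism $G_1\to G_2$. A homomorphism that is compatible with the two maps $f$ is therefore compatible with the two star products. This is the universality property of \cite{AMR98}.
\end{remark}

\end{document}
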